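# Independent sets in semirandom hypergraphs: recovery beyond a single link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Feige–Kilian model for $r$-uniform hypergraphs, $r\ge3$. Edges crossing a planted independent $k$-set are random with density $p$, and an adversary may add any edges not inside that set. Khanna, Louis and Paul recover the planted set in a list of size $n$ when $k\gtrsim(n^{2r-2}/p^3)^{1/(2r-1)}$. For every fixed $\varepsilon>0$, we recover it in polynomial time, in a list of size $\lceil n/k\rceil$, when
$$k\ge\min\Big\{\varepsilon\sqrt n\,p^{-1/(r-1)},\ C_r\,(n^{r+1}/p^2)^{1/(2r+1)}\Big\}.$$
For sets of linear size this reaches $p=O(n^{-r/2})$. The main tool is a sum-of-squares bound for sparse, unbalanced random tensors that loses no logarithmic factor. It also removes the remaining logarithms from the independence-number certificates of Kothari, Louis, Paul and Raghavendra.

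## 1. Introduction

Fix $r\ge3$. Let $V$ have $n$ vertices, let $S\subset V$ have size $k\le n/2$, and write $\bar S=V\setminus S$. Let $R$ contain each $r$-set meeting both $S$ and $\bar S$ independently with probability $p$. An *instance* is any $r$-uniform hypergraph $H\supseteq R$ with no edge inside $S$. The adversary chooses $H$ after seeing $R$.

This is the model of Khanna, Louis and Paul [KLP21], which extends that of Feige and Kilian [FK01]. The goal is to output a short list containing $S$.

Throughout, $n$ is large, logarithms are natural, and "whp" means with probability $1-o(1)$. Constants may depend on $r$.

### 1.1 Previous results

The best bounds we know to have been stated for this model are those of [KLP21], shown in the first two rows of the table below.

For graphs, the $n^{2/3}$ bound of McKenzie, Mehta and Trevisan [MMT20] was improved at $p=1/2$ to $n^{1/2+\varepsilon}$ by Buhai, Kothari and Steurer [BKS23]. If the adversary may not alter crossing edges, sizes of order $\sqrt n\log^2n$ [BBKS24] and $\sqrt{n\log n}$ [GW25] suffice. We claim nothing new for graphs.

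Kothari, Louis, Paul and Raghavendra [KLPR26] certify that a random $\ell$-uniform hypergraph has independence number $O(\sqrt n/p^{1/\ell})$, up to logarithmic factors in sparse regimes. They prove a low-degree lower bound at this scale. They also obtain recovery algorithms, which rely on randomness outside the planted set.

A folklore reduction gives stronger benchmarks than [KLP21]. In the link of a vertex of $S$, every $(r-1)$-set not contained in $S$ is random. One can therefore guess $r-2$ planted vertices and use graph algorithms [FK00, C03], or guess one and use [KLPR26]. We have not seen these consequences written down for the present model, but we treat their thresholds as known.

| Method | Condition on $k$ | $k$ needed for constant $p$ | $p$ needed for $k=\Theta(n)$ |
|---|---|---|---|
| [KLP21], list of size $n$ | $(n^{2r-2}/p^3)^{1/(2r-1)}$ | $n^{1-1/(2r-1)}$ | $n^{-1/3}$ |
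| [KLP21], an independent set of size $0.99k$ | $(n^{2r-2}/p)^{1/(2r-1)}$ | $n^{1-1/(2r-1)}$ | $n^{-1}$ |
| Link and graph algorithms | $\sqrt{n/p}$ | $\sqrt n$ | $n^{-1}$ |
| Link and [KLPR26], up to logarithms | $\sqrt n/p^{1/(r-1)}$ | $\sqrt n$ | $n^{-(r-1)/2}$ |
| **Theorem 1**, list of size $\lceil n/k\rceil$ | see (1) | $\varepsilon\sqrt n$ | $n^{-r/2}$ |

### 1.2 New results

**Theorem 1.** For each $r\ge3$ there is a constant $C$ with the following property. For every fixed integer $t\ge1$, there is a deterministic $n^{O(r+t)}$-time algorithm, with input $(H,k)$, such that if
$$p\ \ge\ C\Big(\frac{\sqrt n}{k}\Big)^{r-1}\min\Big\{\frac1{\sqrt t},\ \frac{n}{k^{3/2}}\Big\},\tag{1}$$
then whp over $R$, on every instance $H$, it outputs at most $\lceil n/k\rceil$ independent $k$-sets, one of which is $S$.

Solving (1) for $k$ gives the bound in the abstract. For $r=3$, the bound $n^{4/5}/p^{3/5}$ of [KLP21] becomes $\min\{\varepsilon\sqrt{n/p},\,O(n^{4/7}/p^{2/7})\}$.

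The main new feature is the second term of (1). For $k\gg n^{2/3}$, it lowers the required density below the best link benchmark by a factor of order $k^{3/2}/n$, which reaches $\sqrt n$. For smaller $k$, the theorem has the exponent of that benchmark, with no logarithms and an arbitrarily small constant.

The list size is optimal up to rounding. Take $\lfloor n/k\rfloor$ disjoint $k$-sets, and let $H$ consist of all $r$-sets contained in none of them. Then $H$ is an instance for each of these sets.

The same technique gives a sharper certificate.

**Theorem 2.** For each $r\ge3$, a deterministic $n^{O(r)}$-time algorithm outputs a valid upper bound on the independence number of any $r$-uniform hypergraph. For every $p\in(0,1]$, whp its output is $O(\sqrt n/p^{1/r})$ on every hypergraph containing the binomial random hypergraph of density $p$.

For odd $r$, [KLPR26] obtain this bound when $p\ge(\log n)^{5/2}/\sqrt n$, and lose at least a factor $(\log n)^{1/(2r)}$ for smaller $p$. For even $r$, they have an additional term $(\log n)^{1/r}/p^{2/r}$. Theorem 2 attains their conjectured threshold at every density.

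**Tightness.** Section 7 proves low-degree lower bounds. These are evidence of hardness, not lower bounds against all algorithms. Up to polylogarithmic factors, they indicate that:

* recovery requires $p\gtrsim(\sqrt n/k)^r$, which matches Theorem 1 when $k=\Theta(n)$;
* condition (1) is the threshold for the overlap certification that our algorithm uses.

For constant $p$, the exponent $1/2$ is conjectured to be optimal even without an adversary [LZ20]. We do not determine the recovery threshold at intermediate densities. The remaining gap in $k$ is at most $n^{1/(6r)}$, up to polylogarithmic factors.

### 1.3 Method and credit

We pool the links of all $k$ planted vertices. A minimum-norm solution of a sum-of-squares relaxation has mass $\Omega(k^2/n)$ on $S$. We show that this is enough to force the solution, conditioned on a suitable vertex, to concentrate on $S$. This scheme comes from list-decodable regression [KKK19, RY20] and was used for graphs in [BKS23]. Guessing a few planted vertices goes back to [AKS98], and cleaning up with matchings to [FK01].

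The required tensor estimate starts from the usual Cauchy–Schwarz step for odd arity [CGL07, AOW15]. The use of non-backtracking walks to remove logarithms from refutation bounds is due to d'Orsi and Trevisan [dT23]. We first decouple, which produces a matrix with conditionally independent blocks. We then use a matrix-weighted Ihara–Bass argument in the spirit of [BBK20, BC19].

## 2. Preliminaries

We work with polynomials modulo $x_v^2=x_v$. Write $x_I=\prod_{v\in I}x_v$ and $x(I)=\sum_{v\in I}x_v$, and let $|x|$ be the sum of all the variables.

A *pseudo-expectation of degree $2d$* is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $2d$, with $\tilde{\mathbb E}1=1$ and $\tilde{\mathbb E}f^2\ge0$ whenever $\deg f\le d$. It satisfies Cauchy–Schwarz, and all its moments lie in $[-1,1]$. If $I\subseteq J$ and $|J|\le d$, then
$$0\le\tilde{\mathbb E}x_J\le\tilde{\mathbb E}x_I\le1,$$
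because $x_J$ and $x_I-x_J$ equal their own squares.

We use three standard results.

**(F1) Matrix Bernstein and Chernoff [T12].** Let $Z_i$ be independent random symmetric $N\times N$ matrices with $\|Z_i\|\le b$. With probability at least $1-N^{-20}$:

* if they are centered, then $\|\sum Z_i\|=O\big(\sqrt{\|\sum\mathbb EZ_i^2\|\log N}+b\log N\big)$;
* if they are positive semidefinite, then $\|\sum Z_i\|=O\big(\|\sum\mathbb EZ_i\|+b\log N\big)$.

**(F2) [BvH16, Corollary 3.12].** Let $Z$ be a symmetric $m\times m$ matrix with independent, symmetrically distributed entries in $[-1,1]$ on and above the diagonal. If the variances in each row sum to at most $v$, then for $s\ge0$,
$$\Pr(\|Z\|\ge3\sqrt v+s)\le me^{-s^2/C_0},$$
where $C_0$ is absolute. By symmetric dilation this also applies to rectangular matrices with independent entries.

**(F3) Efron–Stein [BLM13, Theorem 3.1].** If $F$ is a function of independent variables, and $F^{(e)}$ is obtained by resampling variable $e$, then $\operatorname{Var}F\le\sum_e\mathbb E(F-F^{(e)})_+^2$.

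## 3. Matrices with independent blocks

**Lemma 3.** Let $X_{ij}=X_{ji}$, for $1\le i<j\le N$, be independent random symmetric $N\times N$ matrices. Suppose that $X_{ij}$ and $-X_{ij}$ have the same law, and that
$$\|X_{ij}\|\le s,\qquad\|\mathbb EX_{ij}^2\|\le s^2/N.$$
Let $X$ have blocks $X_{ij}$, with $X_{ii}=0$. Let $D$ be block diagonal with blocks $D_i=\sum_jX_{ij}^2$. Put $\lambda=16e^7s$. For large $N$, with probability at least $1-N^{-10}$,
$$X\preceq\lambda I+D/\lambda.$$

*Proof.* Let $\phi:\mathbb R\to(-1,1)$ be the inverse of $w\mapsto w/(1-w^2)$. It is odd, and $|\phi(a)|\le|a|$. Put $W_{ij}=\phi(X_{ij}/\lambda)$ and $\delta=s/\lambda$. The $W_{ij}$, $i<j$, are independent and symmetrically distributed, with
$$\|W_{ij}\|\le\delta,\qquad\|\mathbb EW_{ij}^2\|\le\delta^2/N.$$
Define the non-backtracking operator $B$ on families $(m_{ij})_{i\ne j}$ of vectors in $\mathbb R^N$ by
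$$(Bm)_{ij}=\sum_{l\ne i,j}W_{jl}m_{jl}.$$

*Step 1: the conclusion holds if $B$ has spectral radius less than $1$.* For $\theta\in[0,1]$, define a symmetric block matrix $Q(\theta)$ by
$$Q_{ij}=-\theta W_{ij}(I-\theta^2W_{ij}^2)^{-1},\qquad Q_{ii}=I+\sum_{j\ne i}\theta^2W_{ij}^2(I-\theta^2W_{ij}^2)^{-1}.$$
Suppose $Q(\theta)v=0$, and set $m_{ij}=(I-\theta^2W_{ij}^2)^{-1}(v_j-\theta W_{ij}v_i)$. Substitution gives
$$m_{ij}+\theta W_{ij}m_{ji}=v_j,\qquad\sum_{l\ne j}\theta W_{jl}m_{jl}=v_j-(Q(\theta)v)_j=v_j.$$
Thus $\theta Bm=m$. This forces $m=0$ and hence $v=0$.

So $Q(\theta)$ is nonsingular on $[0,1]$. Since $Q(0)=I$, continuity gives $Q(1)\succ0$. The off-diagonal blocks of $Q(1)$ are $-X_{ij}/\lambda$, and
$$W_{ij}^2(I-W_{ij}^2)^{-1}\preceq W_{ij}^2(I-W_{ij}^2)^{-2}=X_{ij}^2/\lambda^2.$$
Therefore $I+D/\lambda^2-X/\lambda\succeq0$.

*Step 2: the weight of a walk.* Let $f_1,\dots,f_{2q}$ be edges of the complete graph on $[N]$, of which exactly $a$ are distinct. We claim that
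$$\|\mathbb E\,W_{f_1}\cdots W_{f_{2q}}\|\le\delta^{2q}N^{-a}.\tag{2}$$
This is a variant of a moment bound in [HT99].

If an edge occurs only once, the expectation is zero. Otherwise, consider the Hilbert space of square-integrable $\mathbb R^N$-valued functions of the $W_f$. Let $M_f$ be multiplication by $W_f$. Let $P_f$ be the orthogonal projection that integrates out $W_f$. Then
$$\|M_f\|\le\delta,\qquad\|P_fM_f\|=\|M_fP_f\|\le\|\mathbb EW_f^2\|^{1/2}\le\delta/\sqrt N.$$
The projection $P_f$ fixes constant functions and commutes with $M_{f'}$ and $P_{f'}$ for $f'\ne f$.

For constant unit vectors $v,v'$, consider $\langle v,M_{f_1}\cdots M_{f_{2q}}v'\rangle$. Its value is unchanged if we insert $P_f$ just before the first $M_f$ and just after the last. Doing this for all $a$ edges and multiplying norms proves (2).

*Step 3: counting walks.* Put $q=\lceil\log N\rceil$. Expand $\|B^q\|_F^2$ as a sum over pairs of non-backtracking walks, and join the first walk to the reverse of the second. Each term is the trace of a product along a closed walk $(i_0,\dots,i_{2q})$ with $i_{j-1}\ne i_{j+1}$ for all $0<j<2q$, $j\ne q$. Each closed walk occurs at most $N$ times, since the only additional choice is the first coordinate of the row index of $B^q$.

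Suppose the walk has $b$ distinct vertices and $a$ distinct edges. Put $g=a-b+1\ge0$. In the graph it traces, only $i_0$ and $i_q$ can have degree one. Since $\sum_v(\deg v-2)=2g-2$, every degree is at most $2g+2$.

Name the vertices in order of first appearance. Each step does one of the following:

* it follows an old edge, with at most $2g+2$ choices;
* it goes to a new vertex;
* it follows a new edge to an old vertex, which happens exactly $g$ times, with at most $2q$ choices each time.

There are thus at most $(2g+4)^{2q}(2q)^g$ patterns with parameter $g$. Each has at most $N^b=N^{a+1-g}$ labelings. Using (2), with another factor $N$ for the trace, we get
$$\mathbb E\|B^q\|_F^2\le N^3\delta^{2q}\sum_{g\ge0}(2g+4)^{2q}(2q/N)^g.$$
Since $2g+4\le16e^{g/8}$, we have $(2g+4)^{2q}\le16^{2q}(eN)^{g/4}$. For large $N$, the expectation is therefore at most $2N^3(16\delta)^{2q}\le N^{-10}$.

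If $B$ has spectral radius at least $1$, then $\|B^q\|_F\ge1$. Markov's inequality completes the proof. ∎

## 4. A tensor bound without logarithms

**Proposition 4.** For all $c,\eta>0$ there is $K\ge1$ such that the following holds for large $N$. Suppose that
$$1\le L\le N^2,\qquad0<\alpha\le L,\qquad0<\beta\le N^2,\qquad p\alpha\beta\ge KN\sqrt L,$$
and that either $L\ge N^c$ or $\beta\le N^2/\log^3N$. Fix $\mathcal T\subseteq[L]\times\binom{[N]}2$, and let $(\xi_e)_{e\in\mathcal T}$ be independent Bernoulli$(p)$ variables.

With probability at least $1-1/N$, every degree-6 pseudo-expectation in Boolean variables $z_1,\dots,z_L,y_1,\dots,y_N$ that satisfies
$$\tilde{\mathbb E}|z|\le\alpha,\qquad\tilde{\mathbb E}|y|^2\le\beta,\qquad\tilde{\mathbb E}\big[|z||y|^2\big]\le\alpha\beta\tag{3}$$
also satisfies
$$\sum_{e=(u,\{i,j\})\in\mathcal T}(p-\xi_e)\,\tilde{\mathbb E}[z_uy_iy_j]\le\eta\,p\alpha\beta.\tag{4}$$

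*Proof.* Constants in this proof depend only on $c$. Put $\sigma=pN\sqrt L$. The hypotheses give
$$\sigma\beta\ge N^2,\qquad\sigma\ge1,\qquad pL\le\sigma,\qquad pN\le\sigma.\tag{5}$$
Call the case $\sigma\ge\log^3N$ *dense*, and the other case *sparse*. In the sparse case, (5) gives $\beta>N^2/\log^3N$, so $L\ge N^c$. In both cases $pNL=\sigma\sqrt L\ge\log N$.

Let $F$ be the maximum of the left side of (4) over the nonempty compact set defined by (3). All suprema below are over this set. Since $\sigma\alpha\beta\le(p\alpha\beta)^2/K$, it suffices to show that $F=O(\sqrt{\sigma\alpha\beta})$ with probability at least $1-1/N$.

*Step 1: concentration.* Let $Z_e=\tilde{\mathbb E}[z_uy_iy_j]\in[0,1]$ at a maximizer. Resampling $\xi_e$ as $\xi'_e$ gives $(F-F^{(e)})_+\le\xi'_eZ_e$. By (F3) and (3),
$$\operatorname{Var}F\le p\,\mathbb E\sum_eZ_e^2\le p\alpha\beta\le\sigma\alpha\beta/N.$$
By Chebyshev's inequality, it remains to show that $\mathbb EF=O(\sqrt{\sigma\alpha\beta})$.

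*Step 2: symmetrization and decoupling.* Let $\zeta_e$ be $\xi_e$ times an independent uniform sign. Let $G_u$ be the symmetric $N\times N$ matrix with entries $\zeta_{(u,\{i,j\})}$, and zeros at positions not in $\mathcal T$. Put $f_u=\frac12y^\top G_uy$. Symmetrization, Cauchy–Schwarz and Jensen's inequality give
$$\mathbb EF\le2\,\mathbb E\sup\tilde{\mathbb E}\sum_uz_uf_u\le2\sqrt\alpha\,\Big(\mathbb E\sup\tilde{\mathbb E}\sum_uf_u^2\Big)^{1/2}.\tag{6}$$

The terms of $\sum_uf_u^2$ that involve a square $\zeta_e^2$ sum to $\sum_{i<j}c_{ij}y_iy_j$, where $c_{ij}=\sum_u|(G_u)_{ij}|$. The variable $c_{ij}$ is binomial with mean at most $pL$, so
$$\mathbb E\exp(c_{ij}-2pL)\le1.\tag{7}$$
In particular $\mathbb E(c_{ij}-2pL)_+\le1$. As $0\le\tilde{\mathbb E}[y_iy_j]\le1$, these terms contribute at most $2pL\beta+N^2\le3\sigma\beta$ to the last expected supremum in (6).

We decouple the remaining terms. Let $\zeta',G'_u,f'_u$ be independent copies of $\zeta,G_u,f_u$, and let $J$ be a uniformly random subset of $\mathcal T$. The sum over ordered pairs $e\ne e'$ is four times the average of its restriction to $e\in J$, $e'\notin J$.

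For fixed $J$, replacing $\zeta_{e'}$ by $\zeta'_{e'}$ preserves the law of this restriction. The result is the conditional expectation of $\sum_uf_uf'_u$ given $(\zeta_e)_{e\in J}$ and $(\zeta'_e)_{e\notin J}$. By Jensen's inequality, the remaining terms contribute at most $\mathbb E\Psi$, where
$$\Psi=\sup\tilde{\mathbb E}\Big[4\sum_uf_uf'_u\Big]=\sup\tilde{\mathbb E}[Y^\top XY],\qquad Y=y\otimes y,\qquad X=\sum_uG_u\otimes G'_u.$$

It remains to prove that $\mathbb E\Psi=O(\sigma\beta)$. We always have $\Psi\le LN^4\le N^6$, so we may discard events of probability $O(N^{-10})$.

*Step 3: the blocks of $X$.* Given $G'$, the blocks $X_{ij}=\sum_u(G_u)_{ij}G'_u$, $i<j$, are independent and symmetrically distributed.

Split each $G'_u$ into its upper and lower triangles. This writes the $N\times NL$ matrix $[G'_1\ \cdots\ G'_L]$ as a sum of two matrices, each with independent entries. By (F2), we may assume that $\|\sum_u(G'_u)^2\|=O(pNL)$. Hence
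$$\big\|\mathbb E[X_{ij}^2\mid G']\big\|\le p\Big\|\sum_u(G'_u)^2\Big\|=O(\sigma^2/N).\tag{8}$$
By (7), we may also assume that $c_{ij}\le2pL+12\log N$ for all $i,j$. We now bound $\|X_{ij}\|$ by conditioning on $G$ instead.

* In the dense case, expand $X_{ij}$ in the independent variables $\zeta'_e$. The summands have norm at most $1$, and the matrix variance is at most $c_{ij}pN$. By (F1) and (5), we may assume that for all $i,j$,
$$\|X_{ij}\|^2=O\big(c_{ij}pN\log N+\log^2N\big)=O\Big(\frac{\sigma^2\log N}N+\sigma\log^2N\Big)=O\Big(\frac{\sigma^2}{\log N}\Big).$$

* In the sparse case, $c_{ij}\le3\log^3N$ and $pN\le N^{-c/2}\log^3N$. Each absolute row sum of $X_{ij}$ is bounded by a binomial variable of mean at most $c_{ij}pN\le N^{-c/3}$. Put $K_0=\lceil45/c\rceil$. Such a variable reaches $K_0$ with probability at most $N^{-15}$. So we may assume that all these row sums are at most $K_0$, and hence $\|X_{ij}\|\le K_0$.

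Let $b$ be the resulting bound on $\|X_{ij}\|$. In both cases $b=O(\sigma)$.

The truncated blocks $X_{ij}\mathbf 1\{\|X_{ij}\|\le b\}$ remain independent and symmetrically distributed given $G'$, and they still satisfy (8). Outside the discarded events, they equal the original blocks. Lemma 3, applied to them, gives for some $\lambda=\Theta(\sigma)$
$$\Psi\le\lambda\beta+\lambda^{-1}\sup\tilde{\mathbb E}[Y^\top DY].\tag{9}$$
Here we used $\tilde{\mathbb E}\|Y\|^2=\tilde{\mathbb E}|y|^2\le\beta$.

*Step 4: the matrix $D$.* In the dense case, apply the second part of (F1), given $G'$, to the squares of the truncated blocks. It gives $\|D_i\|=O(\sigma^2+b^2\log N)=O(\sigma^2)$ for all $i$. The right side of (9) is then $O(\sigma\beta)$.

In the sparse case, the row-sum bound and Cauchy–Schwarz give, for every vector $v$,
$$\|X_{ij}v\|^2\le K_0\sum_l\Big(\sum_m|(X_{ij})_{ml}|\Big)v_l^2.$$
Let $\deg_u(i)$ and $\deg'_u(i)$ count the nonzero entries in row $i$ of $G_u$ and $G'_u$. Summing over $j$ shows that
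$$D\preceq K_0\operatorname{diag}(d_{il}),\qquad d_{il}=\sum_u\deg_u(i)\deg'_u(l).$$
We have $\mathbb Ed_{il}\le L(pN)^2=\sigma^2$. Since $pN\le1$, we also have
$$\operatorname{Var}d_{il}\le L(pN+p^2N^2)^2\le4\sigma^2.$$
Thus $\mathbb E(d_{il}-\sigma^2)_+\le2\sigma$. Using $0\le\tilde{\mathbb E}[y_iy_l]\le1$ and (5),
$$\mathbb E\sup\sum_{i,l}d_{il}\,\tilde{\mathbb E}[y_iy_l]\le\sigma^2\beta+2\sigma N^2\le3\sigma^2\beta.$$
Together with (9), this gives $\mathbb E\Psi=O(\sigma\beta)$ in the sparse case too. ∎

## 5. The relaxation

Let $\mathcal K=\mathcal K(H,k)$ be the convex set of degree-$6r$ pseudo-expectations in $(x_v)_{v\in V}$ satisfying
$$\tfrac k2\,\tilde{\mathbb E}x_I\le\tilde{\mathbb E}\big[x_I|x|\big]\le2k\,\tilde{\mathbb E}x_I\quad(|I|\le2r),\qquad\sum_{e\in H}\tilde{\mathbb E}x_e\le1.$$
Evaluation at the indicator of any independent $k$-set belongs to $\mathcal K$.

The slack in these constraints allows exact computation. Suppose $S$ is an independent $k$-set and $k>2r+1$. Flip each bit of $\mathbf 1_S$ independently with probability $n^{-r-1}$. The resulting distribution satisfies all the inequalities strictly: conditioned on $x_I=1$, its expected size lies in $[k-1,k+2r+1]$, and its expected number of edges is at most $1/n$. It has full support, so its moment matrix is positive definite.

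These moments are rational with polynomial bit length, so $\mathcal K$ contains a ball of radius $2^{-n^{O(r)}}$ around them. The ellipsoid method [GLS88] therefore finds a point of $\mathcal K$ in time $n^{O(r)}$. In the same time, it can also minimize $\sum_v(\tilde{\mathbb E}x_v)^2$ to additive error $n^{-2}$, or impose $\tilde{\mathbb E}x(A)\ge|A|/2$ for a nonempty $A\subseteq S$.

If $f$ has nonnegative coefficients and $\deg f+j\le2r+1$, iterating the constraints gives
$$(k/2)^j\,\tilde{\mathbb E}f\le\tilde{\mathbb E}\big[f|x|^j\big]\le(2k)^j\,\tilde{\mathbb E}f.\tag{10}$$
Write $E_j(U)=\sum_{I\subseteq U,\,|I|=j}x_I$. Separating the tuples with a repeated vertex gives the coefficientwise inequality
$$x(U)^j\le j!\,E_j(U)+j^2|x|^{j-1}.\tag{11}$$
The functional $\tilde{\mathbb E}$ preserves coefficientwise inequalities of degree at most $3r$.

**Lemma 5 (overlap).** For each $\varepsilon>0$ there is $K_1=K_1(r,\varepsilon)$ with the following property. Let $k\ge n^{1/3}$, and fix $A\subseteq S$ and $0<a\le|A|$. Suppose that $|A|\ge\sqrt n$ or $k\le n^{3/4}$, and that
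$$pak^{r-1}\ge K_1\sqrt{|A|}\,n^{(r-1)/2}.\tag{12}$$
Then whp, for every instance $H$ and every $\tilde{\mathbb E}\in\mathcal K$ with $\tilde{\mathbb E}x(A)\ge a$, some $u\in A$ satisfies
$$\tilde{\mathbb E}x_u>0,\qquad\tilde{\mathbb E}[x_u\,x(\bar S)]\le\varepsilon k\,\tilde{\mathbb E}x_u.$$

*Proof.* Write $r-1=2h+s$ with $s\in\{0,1\}$ and $h\ge1$. We apply Proposition 4 with $c=1/r$, a small constant $\eta$, and
$$L=|A|n^s,\qquad N=n^h,\qquad\alpha=a(2k)^s,\qquad\beta=(2k)^{2h}.$$
Its hypotheses follow from $2k\le n$, from (12), and from the assumed alternative on $|A|$ and $k$.

For the variables $z$, substitute the monomials $x_ux_I$ with $u\in A$, $I\subseteq\bar S$ and $|I|=s$. For the variables $y$, substitute the monomials $x_I$ with $I\subseteq\bar S$ and $|I|=h$. Set unused variables to zero.

Split each $r$-set with one vertex in $A$ and the rest in $\bar S$, in one fixed way, into a $z$-set and two $y$-sets. This defines $\mathcal T$. Let $\xi_e$ indicate membership of the corresponding $r$-set in $R$.

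Given $\tilde{\mathbb E}$ as in the statement, put $\theta=a/\tilde{\mathbb E}x(A)\le1$. Mix $\tilde{\mathbb E}$, with weight $\theta$, and evaluation at $x=0$, with weight $1-\theta$. By (10), the mixture satisfies (3). Since $R\subseteq H$, inequality (4) gives
$$\theta p\,\tilde{\mathbb E}\big[x(A)E_{r-1}(\bar S)\big]\le1+\eta p\alpha\beta\le2\eta\,pa(2k)^{r-1}.$$

Define $\langle f\rangle=\tilde{\mathbb E}[x(A)f]/\tilde{\mathbb E}x(A)$. We have shown that $\langle E_{r-1}(\bar S)\rangle\le2\eta(2k)^{r-1}$. Let $J$ be the power of two in $[r,2r)$. By (10) and (11),
$$\langle x(\bar S)^J\rangle\le(2k)^{J-r+1}\langle x(\bar S)^{r-1}\rangle\le\big(2\eta\,r!+r^2/k\big)(2k)^J.$$
This is at most $(\varepsilon k)^J$ if $\eta$ is small enough.

The functional $\langle\cdot\rangle$ satisfies Cauchy–Schwarz in these degrees, because $x(A)f^2=\sum_{u\in A}(x_uf)^2$. Applying it repeatedly gives $\langle x(\bar S)\rangle\le\varepsilon k$. Averaging over $u\in A$ completes the proof. ∎

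**Proof of Theorem 2.** Output the least integer $k\in[\sqrt n,n/2]$ for which the ellipsoid method finds no point of $\mathcal K(H,k)$. If there is no such $k$, or if $\sqrt n\le2r+1$, output $n$. This bound is valid, because the method finds a point whenever an independent $k$-set exists.

Let $k=\lceil C_1\sqrt n/p^{1/r}\rceil$, with $C_1$ large. If $k>n/2$, every possible output is $O(k)$. Otherwise it suffices to show that whp $\mathcal K(H,k)$ is empty.

Write $r=2h+s$ with $s\in\{1,2\}$. Apply Proposition 4 with $c=1/r$ and
$$L=n^s,\qquad N=n^h,\qquad\alpha=(2k)^s,\qquad\beta=(2k)^{2h}.$$
Let $z$ and $y$ run over the monomials of degrees $s$ and $h$, and split every $r$-set in one fixed way. Its hypotheses hold for large $C_1$, and every $\tilde{\mathbb E}\in\mathcal K$ satisfies (3) by (10). As above, (4) gives $\tilde{\mathbb E}E_r(V)\le2\eta(2k)^r$.

On the other hand, (10) and (11) give
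$$r!\,\tilde{\mathbb E}E_r(V)\ge(k/2)^r-r^2(2k)^{r-1}.$$
For small $\eta$ and large $n$, these bounds contradict each other. ∎

## 6. Exact recovery

### 6.1 Cleaning up

Put $\tau=\lceil\sqrt k\rceil$ and $\Lambda=pk^{r-1}$. The *link of $v$ in $U$* is the family of sets $f\subseteq U\setminus\{v\}$ with $f\cup\{v\}\in H$. For each $v\in V$, compute a maximal matching in this link by a fixed greedy rule. Let $\Phi(U)$ be the set of vertices whose matching has at most $\tau$ members.

**Lemma 6.** There is $K_2=K_2(r)$ such that if $k\ge n^{1/3}$ and $\Lambda\ge K_2\sqrt k$, then whp the following holds for every instance. Every independent set $I$ with $|I\cap S|\ge k/4$ satisfies $\Phi(\Phi(I))=S$.

*Proof.* For $J\subseteq S$, call $v\in\bar S$ *weak for $J$* if its link in $J$, using only edges of $R$, has no matching with more than $r\tau$ members.

If $v$ is not weak for $J$ and $J\subseteq U$, then $v\notin\Phi(U)$. Indeed, a maximal matching with at most $\tau$ members covers at most $(r-1)\tau$ vertices, so it cannot meet more than $r\tau$ disjoint sets.

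Fix $J$ with $|J|\ge k/4$. If $v$ is weak for $J$, its random link has a maximal matching of some size $m\le r\tau$. At least $k/5$ vertices of $J$ are uncovered, and none of their $(r-1)$-subsets is in the link. There are at least $3ck^{r-1}$ such subsets, for a constant $c=c(r)\in(0,1)$. A union bound over matchings gives
$$\Pr(v\text{ is weak for }J)\le e^{-3c\Lambda}\sum_{m\le r\tau}\frac{\Lambda^m}{m!}\le e^{-3c\Lambda}c^{-r\tau}e^{c\Lambda}\le e^{-c\Lambda},$$
provided $K_2$ is large.

These events are independent for different $v$. For large $K_2$, both $ne^{-c\Lambda}$ and $2^kn^\tau e^{-c\Lambda\tau}$ tend to zero. So whp:

* no vertex is weak for $S$;
* every $J\subseteq S$ with $|J|\ge k/4$ has at most $\tau$ weak vertices.

Observe also that
$$|U\setminus S|\le\tau\quad\Longrightarrow\quad S\subseteq\Phi(U).\tag{13}$$
This holds because, for $v\in S$, every member of the link of $v$ contains a vertex outside $S$.

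Now take $J=I\cap S$. Since $I$ is independent, every vertex of $I\setminus S$ is weak for $J$. Thus $|I\setminus S|\le\tau$, and (13) gives $S\subseteq\Phi(I)$.

Every vertex of $\Phi(I)\setminus S$ is also weak for $J$, so (13) gives $S\subseteq\Phi(\Phi(I))$. Finally, since $S\subseteq\Phi(I)$, any vertex of $\Phi(\Phi(I))\setminus S$ would be weak for $S$. There is no such vertex. ∎

### 6.2 The algorithm

1. Compute $\tilde{\mathbb E}\in\mathcal K$ minimizing $\sum_v(\tilde{\mathbb E}x_v)^2$ to additive error $n^{-2}$. Also, for each $t$-set $A$, run the ellipsoid method to look for $\tilde{\mathbb E}\in\mathcal K$ with $\tilde{\mathbb E}x(A)\ge t/2$.
2. For each $\tilde{\mathbb E}$ found and each $u$ with $\tilde{\mathbb E}x_u>0$, form
$$U=\{v:\tilde{\mathbb E}[x_ux_v]\ge\tfrac18\tilde{\mathbb E}x_u\}.$$
Delete the vertices of a maximal matching of $H[U]$, leaving an independent set $I$. Record the candidate $\Phi(\Phi(I))$.
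3. Keep the distinct candidates $T$ that are independent $k$-sets and satisfy $\Phi(\Phi(T))=T$.
4. Output each kept candidate that meets every other kept candidate in at most $w=\lfloor k^3/(5n^2)\rfloor$ vertices.

The running time is $n^{O(r+t)}$. The algorithm does not use $p$.

### 6.3 Proof of Theorem 1

Since $p\le1$, condition (1) implies $k\ge n^{1/3}$ for large $n$. Since $r\ge3$, it also implies
$$\Lambda\ge C\min\{n/\sqrt t,\ n^2/k^{3/2}\}\ge C\sqrt k.\tag{14}$$
So Lemma 6 applies. Put $\varepsilon=1/(100r)$.

*Some computed solution satisfies the hypotheses of Lemma 5.* Suppose first that $t^{-1/2}\le n/k^{3/2}$. Then $k\le n^{3/4}$ for large $n$. Fix a $t$-set $A\subseteq S$ and take $a=t/2$. Condition (1) implies (12) if $C\ge2K_1$, and Step 1 finds a solution with $\tilde{\mathbb E}x(A)\ge a$.

Otherwise $k\ge n^{2/3}$. Take $A=S$ and $a=k^2/(8n)$. Condition (1) implies (12) if $C\ge8K_1$.

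Let $\mu^*$ be the vector of first moments of an exact minimizer in Step 1. By convexity, $\langle\mu^*,\mu-\mu^*\rangle\ge0$ for every feasible vector $\mu$ of first moments. Taking $\mu=\mathbf 1_S$ gives
$$\mu^*(S)\ge\|\mu^*\|^2\ge\frac{(k/2)^2}{n}=2a.$$
The computed vector $\mu$ satisfies $\|\mu-\mu^*\|^2\le\|\mu\|^2-\|\mu^*\|^2\le n^{-2}$. Hence $\mu(S)\ge2a-\sqrt k/n\ge a$.

*The set $S$ is kept.* In either case, take the vertex $u$ from Lemma 5 and put $m_v=\tilde{\mathbb E}[x_ux_v]/\tilde{\mathbb E}x_u\in[0,1]$. Then $m(V)\ge k/2$ and $m(\bar S)\le\varepsilon k$. Consequently,
$$|U\setminus S|\le8\varepsilon k,\qquad|U\cap S|\ge m(S)-k/8\ge3k/8-\varepsilon k.$$
Each edge of the deleted matching uses a vertex of $U\setminus S$. So
$$|I\cap S|\ge3k/8-8r\varepsilon k\ge k/4.$$
By Lemma 6, the recorded candidate is $S$. The same lemma, with $I=S$, shows that $S$ passes Step 3.

*The set $S$ is output.* Let $T\ne S$ be kept. Lemma 6 forces $|T\cap S|<k/4$. Suppose that $|T\cap S|>w$. Then there are $A'\subseteq S$ and $B'\subseteq\bar S$, of sizes $w+1$ and $\lceil k/2\rceil$, such that no edge of $R$ has one vertex in $A'$ and the rest in $B'$. The probability that such a pair exists is at most
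$$n^k\exp\big(-\Omega((w+1)\Lambda)\big).$$
Now $w+1$ is at least both $k^3/(5n^2)$ and its square root. By (14), $(w+1)\Lambda\ge k^{3/2}/(5\sqrt t)$, which is much larger than $k\log n$. The probability is therefore $o(1)$, and whp $S$ survives Step 4.

*The list is short.* Suppose that $\ell=\lceil n/k\rceil+1$ sets are output. Since $\ell\le2n/k$, their union has size at least
$$\ell k-\binom\ell2w\ge n+k-\frac{2k}5>n,$$
which is impossible.

Every event used depends only on $R$, so the conclusion holds simultaneously for all instances $H$. ∎

## 7. Low-degree lower bounds

Assume $\sqrt n\le k\le n/3$ and $p\le1/4$, and put $\rho=k/n$. Under the null law $\mathbb Q$, each $r$-set is an edge independently with probability $2p$.

Under the planted law $\mathbb P$, first choose $T\subseteq V$ by including each vertex independently with probability $\rho$. Set $\psi_v=1$ for $v\in T$, and $\psi_v=-\rho/(1-\rho)$ otherwise. Then include each $r$-set $e$ independently with probability
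$$2p\Big(1-\prod_{v\in e}\psi_v\Big).$$
This probability is zero for $e\subseteq T$ and lies in $[p,3p]$ otherwise. Thus, given $T$, the hypergraph can be generated as an instance of our model with planted set $T$.

For $A\subseteq V$, define
$$\operatorname{Adv}_d(A)=\sup_f\frac{\mathbb E_{\mathbb P}f}{\sqrt{\mathbb E_{\mathbb Q}f^2}},$$
where $f$ ranges over nonzero polynomials of degree at most $d$ in the indicators of edges meeting $A$. The standard low-degree criterion for indistinguishability is $\operatorname{Adv}_d(A)=1+o(1)$.

**Proposition 7.** Let $d=d(n)\ge1$.

(a) If $p=o(d^{-r})\,(\sqrt n/k)^r$, then $\operatorname{Adv}_d(V)=1+o(1)$.

(b) If $p=o(d^{-r})\,(\sqrt n/k)^{r-1}\min\{1,n/k^{3/2}\}$, then $\operatorname{Adv}_d(S)=1+o(1)$ for every fixed $k$-set $S$.

A refutation lower bound at the scale of (a) is due to [KLPR26]. We include (a) because our planted law is an instance of the recovery model. Part (b) is a hypergraph analogue of the biclique lower bound in [BKS23].

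*Proof.* Let $\psi'$ be an independent copy of $\psi$. Put $\omega_v=\psi_v\psi'_v$ and $\Sigma_A=\sum_{v\in A}\omega_v$. Expansion in the orthonormal product basis of $\mathbb Q$ gives
$$\operatorname{Adv}_d(A)^2=\sum_{|\mathcal F|\le d}\Big(\frac{2p}{1-2p}\Big)^{|\mathcal F|}\,\mathbb E\prod_{e\in\mathcal F}\prod_{v\in e}\omega_v,$$
where $\mathcal F$ ranges over families of $r$-sets meeting $A$.

Every monomial in $\omega$ has nonnegative expectation, because $\mathbb E\omega_v^j=(\mathbb E\psi_v^j)^2$. Adding monomials and applying Hölder's inequality gives
$$\operatorname{Adv}_d(A)^2\le\sum_{j=0}^d(4p)^j\,\mathbb E\big(\Sigma_A\Sigma_V^{r-1}\big)^j\le\sum_{j=0}^d\Big(4p\,\|\Sigma_A\|_{rd}\,\|\Sigma_V\|_{rd}^{r-1}\Big)^j.$$
The $\omega_v$ are independent and centered, with $|\omega_v|\le1$ and variance at most $4\rho^2$. Integrating Bernstein's tail bound gives
$$\|\Sigma_A\|_m=O\big(\rho\sqrt{m|A|}+m\big)=O\big(m(1+\rho\sqrt{|A|})\big).$$
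The ratio of the geometric series is therefore
$$O\Big(p\,d^r\,(k/\sqrt n)^{r-1}\big(1+\rho\sqrt{|A|}\big)\Big).$$
Since $\rho\sqrt{|V|}=k/\sqrt n$ and $\rho\sqrt{|S|}=k^{3/2}/n$, this ratio is $o(1)$ in each case. ∎

If $pk^{r-1}\gg\log n$, then whp the null hypergraph has no independent set of size $k/2$. A recovery algorithm for planted sizes $(1+o(1))k$ would then distinguish $\mathbb P$ from $\mathbb Q$. Part (a) is evidence that this cannot be done efficiently below density $(\sqrt n/k)^r$, up to polylogarithmic factors.

If $k\gg\sqrt n$, then under $\mathbb P$ the independent set $T$ has about $k$ vertices, of which about $k^2/n$ lie in the fixed set $S$. Part (b) is evidence that, below (1), such overlaps cannot be efficiently excluded using the random edges at $S$. Whether a different method can reach density $(\sqrt n/k)^r$ for all $k$ remains open.
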